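\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Capturing an Evader on Surfaces:\\
Three Pursuers with Zero Capture Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An evader and a team of pursuers take turns moving on a polyhedral surface. Each
move has length at most one, and all positions are known to everyone. How large
must the team be to ensure that some pursuer lands exactly on the evader? For
surfaces of genus zero, Klein and Suri showed that the answer is three or four,
and three pursuers were known to suffice only when coming close counts as a
capture. We close this gap: \emph{the answer is three}. It is also three on the
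torus, the projective plane and the Klein bottle. The upper bound allows any number
of obstacles and holds for every geodesic metric, so it covers smooth surfaces and
weighted regions as well. For orientable surfaces of genus $g\ge 1$, we lower the
known bound of $4g+4$ pursuers to $2g+1$, and to $(4/3+o(1))g$ for large $g$.
\end{abstract}

\section{Introduction}

Rado's lion-and-man problem shows how much can separate approaching an evader from
catching it. In continuous time, a lion in a disk can come as close to the man as
it likes, and yet the man survives forever~\cite{littlewood}. When the players
alternate moves of unit length, exact capture becomes possible~\cite{sgall}, and
one can ask how many pursuers a given kind of environment requires.

For polygons with holes the answer is three, as shown by Klein and
Suri~\cite{ks-polygon} and by Bhadauria and Isler~\cite{bi}; see also~\cite{bkis}.
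The key idea is that a pursuer who stays at the \emph{projection} of the evader on
a shortest path turns that path into a wall. Two such walls enclose the evader, a
third one divides the enclosure, and one of the first two pursuers becomes free
again.

Klein and Suri later studied the same game on polyhedral
surfaces~\cite{ks-surface}. For genus zero they proved that four pursuers are
enough and that three can be necessary. To our knowledge, the gap has remained open
since. The obstacle is positive curvature. An enclosure bounded by two shortest
paths may contain no third shortest path between its corners. Nor can one simply
guard a longer path, because the evader may outrun its guard by traveling just
beside one of the old walls. The natural way forward is then to replace
\emph{both} walls, which appears to need two spare pursuers.

\subsection{Our Contribution}

We show that one spare pursuer can replace both walls. Our main result is that
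\emph{three pursuers} capture the evader exactly, by a deterministic strategy, on
every geodesic surface of genus zero. We then prove the same for the torus, the
projective plane and the Klein bottle, with or without holes. On each of these four
closed surfaces, some polyhedral metric defeats two pursuers, so the bound is
tight. For orientable genus $g\ge1$, we prove that $2g+1$ pursuers suffice, and so
do $(4/3+o(1))g$.

There are two new ingredients. The first is a maneuver in which the enclosure is
left with a small opening, and a former guard defends the opening by staying ahead
of the evader. The second is a decomposition of an arbitrary surface, modulo two,
into thin pieces bounded by true shortest paths.

\subsection{Related Work}

For exact capture on polyhedral surfaces, the best previous bounds that we know are
those of~\cite{ks-surface}: four pursuers for genus zero, also with weighted
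regions, and $4g+4$ for genus $g$. Noori and Isler~\cite{ni} proved that three
pursuers suffice in genus zero if they have a \emph{positive capture radius}.
Mohar~\cite{mohar} studied a game on geodesic spaces in which the evader chooses
the step lengths and the pursuers win by coming \emph{arbitrarily close}. In that
game three pursuers win on the four surfaces above, and $O(g)$ win in general.
Neither result gives exact capture. Beveridge and Cai~\cite{bc} obtained exact
capture with three pursuers in flat planar domains with piecewise analytic
boundary, and suggested general surfaces as a next step.

Path guarding goes back to Aigner and Fromme~\cite{af}, who showed that three cops
suffice on planar graphs. Lehner~\cite{lehner} extended their bound to toroidal
graphs. On graphs of genus $g$, Bowler et al.~\cite{belp} showed that $(4g+10)/3$
cops suffice, and the leading constant has since been lowered~\cite{el}. Playing
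such a strategy on a fine mesh captures only a mesh point near the evader, so these
bounds do not carry over directly to our game.

We borrow several ideas. Guarding by projection is from~\cite{af,ks-polygon}.
Pairing a shortest path tree with its dual is a standard device in separator
theorems~\cite{lt,eppstein}. On the torus we adapt Lehner's binary search in a
covering space, in which a free pursuer changes its lift~\cite{lehner}. Removing a
handle with two pursuers is due to Quilliot~\cite{quilliot}, and double covers were
used for non-orientable surfaces in~\cite{cfjt}. The lower bound is a version of
the dodecahedron examples of~\cite{af,ks-surface}, and is included for
completeness.

\section{The Problem Formulation}

A \emph{geodesic surface} is a compact connected surface $S$ whose topology is given
by a metric $d$ in which any two points $x,y$ are joined by a path of length
$d(x,y)$. If $S$ has a boundary, we require each boundary curve to have finite
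length. Examples include polyhedral surfaces, which are glued from finitely many
Euclidean triangles, as well as Riemannian surfaces and polyhedral surfaces with a
positive cost per unit length on each face. The \emph{Euler genus} of a closed
surface is $\gamma=2-\chi(S)$, which equals $2g$ for orientable genus $g$. For a
surface with boundary, we first close each hole with a disk. Until
Section~\ref{sec:boundary}, all surfaces are closed.

The pursuers $p_1,p_2,\ldots$ choose their starting points, and then the evader $e$
does. Each symbol also stands for the player's current position. In a \emph{round},
the evader travels along a path of length at most one, from $e$ to a point that we
call $e'$, and then every pursuer does the same. Both sides see all positions. The
evader is \emph{captured} when a pursuer occupies the same point.

Our strategies work from any starting positions. A pursuer who can reach $e'$
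always does so. When we say that the pursuers \emph{can} achieve something, we mean
that in finitely many rounds they either achieve it or capture the evader.

\subsection{The High Level Strategy}

We fix a \emph{root} $o\in S$ and guard shortest paths that start at $o$. Two such
paths with a common endpoint form a \emph{digon}. On the sphere, two pursuers keep
the evader inside a digon, and the team alternates between two operations. In a
\emph{split}, the third pursuer guards a third path to the same endpoint, which
leaves the evader in one of two digons. In a \emph{slide}, the digon is replaced by
a nearby digon with a different endpoint. The digons are arranged along a finite
tree, and each operation moves toward a leaf. At a leaf, the enclosure is so thin
that the free pursuer captures the evader by walking down one of its sides.

\subsection{Rays and Enclosures}

The \emph{level} of a point $x$ is $f(x)=d(o,x)$. A \emph{ray} $Q$ is a shortest path
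from $o$ to some point $z$, called its \emph{tip}. We write $Q(s)$ for the point of
$Q$ at level $s$, and put $Q(s)=z$ for $s\ge f(z)$. Two rays are \emph{$\eta$-close}
if $d(Q(s),Q'(s))\le\eta$ for all $s$.

Our rays may touch, overlap and cross, so we describe enclosures by parity. All
chains are singular chains with coefficients in $\mathbb Z_2$. We regard paths as
$1$-chains, and write $|A|$ for the support of a chain $A$. For a $2$-chain $A$ and
a point $x\notin|\partial A|$, let $A(x)$ be the class of $A$ in
$H_2(S,S\setminus\{x\};\mathbb Z_2)=\mathbb Z_2$. Informally, this is the parity of
the number of times that $A$ covers $x$. We use four standard facts
(see~\cite[Section~3.3]{hatcher}).
\begin{enumerate}
\item $(A+A')(x)=A(x)+A'(x)$ whenever both terms on the right are defined.
\item $A(x)=0$ if $x\notin|A|$.
\item $A(x)$ is constant along any path that avoids $|\partial A|$.
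\item If $A$ is the sum of all triangles of a triangulation, then $A(x)=1$ for all $x$.
\end{enumerate}
The evader is \emph{inside} $A$ if $A(e)=1$. It then remains inside $A$, and in
particular in $|A|$, for as long as it is kept off $|\partial A|$.

\section{Sufficiency of 3 Pursuers on the Sphere}\label{sec:sphere}

We first describe what a single pursuer can do on a ray. We then construct the rays
to be used, and finally show how to split and slide. The lemmas of this section
hold on every closed geodesic surface.

\subsection{Guarding a Ray and Sealing its Tip}

\begin{definition}[Projection]
Let $Q$ be a ray of length $\ell$, and put $\phi(x)=\min\{f(x),\ell\}$. The
\emph{projection} of $x$ on $Q$ is $\pi(x)=Q(\phi(x))$. A pursuer \emph{guards} $Q$
if it ends each round at $\pi(e)$.
\end{definition}

The map $\pi$ is $1$-Lipschitz, so a guard can always keep up. It also fixes every
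point of $Q$, which gives
\begin{equation}\label{eq:proj}
d(x,\pi(x))\le 2\,d(x,Q).
\end{equation}

\begin{definition}[Seal]
A pursuer $p$ \emph{seals} a point $z$ at the end of a round if
$d(p,z)\le d(e,z)-1/4$.
\end{definition}

\begin{lemma}\label{lem:guard}
If $p$ guards $Q$ and the evader's next move meets $Q$, then $p$ captures the
evader. The same holds if $p$ seals $z$ and the next move comes within $1/8$ of $z$.
\end{lemma}

\begin{proof}
Let $y$ be the point of the move in question. In the first case,
$d(p,y)=d(\pi(e),\pi(y))\le d(e,y)$. In the second,
$d(p,y)\le d(p,z)+1/8\le d(e,z)-1/8\le d(e,y)$. Either way,
$d(p,e')\le d(e,y)+d(y,e')\le1$.
\end{proof}

A pursuer who walks down a ray slowly reaches the projection with part of its move
to spare. At that moment the evader cannot afford to be near the ray.

\begin{lemma}\label{lem:takeover}
Let $Q$ be a ray with tip $z$ and length $\ell$. Suppose that $p$ ends a round at
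$Q(s_0)$, where $s_0=\ell$ or $f(e)+1/4\le s_0\le\ell$. Then $p$ can become a guard
of $Q$ at a moment when $d(e,Q)>1/8$. Moreover:
\begin{enumerate}
\item[(a)] if $p$ seals $z$ at the start, then it seals $z$ until it becomes a guard;
\item[(b)] if $s_0\ge f(e)+1/4$, then until that moment the evader's level is at
most $s_0+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain that $p=Q(s)$, where $s=\ell$ or $s\ge f(e)+1/4$. After the evader's
move, this gives $s-\phi(e')\ge-3/4$.

If $s-\phi(e')>3/4$, then $\phi(e')=f(e')$, and $p$ steps down to level $s'=s-1/2$.
We have $s'\ge f(e')+1/4$, and hence
\[
d(p,z)=\ell-s'\le\ell-f(e')-1/4\le d(e',z)-1/4 .
\]
So $p$ seals $z$. This case occurs at most $2\ell$ times.

Otherwise $d(p,\pi(e'))\le3/4$. If $d(e',Q)\le1/8$, then \eqref{eq:proj} gives
$d(p,e')\le1$, and the evader is captured. If not, $p$ moves to $\pi(e')$. Finally,
under the hypothesis of (b), every move of the evader starts below level $s_0$.
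\end{proof}

In particular, a free pursuer can take over any ray by first walking to its tip. We
also need the opposite change of roles. Call a round \emph{slow} for $Q$ if
$\phi(e')\le\phi(e)+1/2$. This depends only on the tip of $Q$. Since
$0\le\phi\le\ell$, the evader cannot avoid slow rounds forever.

\begin{lemma}\label{lem:release}
Suppose that $p$ guards a ray with tip $z$, and that the evader has just made the
move of a slow round and cannot be captured. Then $d(e',z)>1/4$. Starting with its
move in this round, $p$ can walk to $z$ while sealing $z$ at the end of every round.
In one more round, it can move to any point $z'$ with $d(z,z')\le1/8$ and seal $z'$.
\end{lemma}

\begin{proof}
Let $r=d(p,z)$ just before $p$ moves. In the slow round, $r=\ell-\phi(e)$ and
$d(e',z)\ge\ell-\phi(e')$, so
\begin{equation}\label{eq:lead}
d(e',z)\ge r-1/2 .
\end{equation}
Consider any round in which \eqref{eq:lead} holds. Since capture is impossible, we
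also have $d(e',z)>1-r$. Adding the two inequalities gives $d(e',z)>1/4$. If
$r\le1$, then $p$ moves to $z$ and seals it. If $r>1$, then $p$ moves one unit
toward $z$, after which $d(p,z)\le d(e',z)-1/2$. Thus $p$ seals $z$, and
\eqref{eq:lead} holds again in the next round.

Once $p$ is at $z$, the evader must end its next move more than one unit from $z$.
So $p$ seals $z'$ by moving there.
\end{proof}

\subsection{Geometric Structure of the Rays}\label{sec:structure}

Our goal is to cut the surface into pieces of the following kind.

\begin{definition}[Sliver]
A \emph{sliver} between rays $Q$ and $Q'$ is a $2$-chain $N$ such that every point
of $|N|$ is within $1/8$ of each of the two rays, and $\partial N=Q+Q'+\sigma$. Here
the \emph{gap} $\sigma$ is a path of length at most $1/8$ joining the tips. If the
tips coincide we allow $\sigma=0$, and then call the sliver \emph{closed}.
\end{definition}

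We begin with a fine triangulation that has a spanning tree of approximate rays.

\begin{lemma}\label{lem:tree}
For every $\delta>0$, there are a triangulation of $S$ with $o$ as a vertex and with
triangles of diameter at most $\delta$, and a spanning tree $T$ of its edge graph,
with the following properties. The path $P_x$ in $T$ from $o$ to a vertex $x$
consists of a ray $R_x$ followed by a \emph{tail} of diameter at most $9\delta$. If
$xy$ is an edge of $T$, then one of $R_x,R_y$ is an initial part of the other.
\end{lemma}

\begin{proof}
Thicken the vertices, edges and faces of a sufficiently fine triangulation. This
covers $S$ by three finite families of closed disks of diameter at most $\delta$,
where the disks within each family are disjoint. Choose a point in each disk.

Starting from $\{o\}$, connect the chosen points one at a time: take a ray to the
next point, and add the part after its last intersection with what has been built.
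The result is a finite embedded tree $T_0$ in which every path from $o$ is a ray.
By the Jordan--Schoenflies theorem, a finite embedded graph is part of the edge
graph of some triangulation (see~\cite{mt}). Take such a triangulation for $T_0$,
with $o$ and the chosen points as vertices. Subdivide it until the diameter of each
triangle is at most $\delta$, and is less than half the distance between any two
disks of the same family.

For a disk $\Delta$ of the cover, let $G_\Delta$ be the graph formed by the sides of
all triangles meeting $\Delta$. It is connected, contains a vertex of $T_0$, and has
diameter at most $3\delta$ in $S$. The graphs of one family are disjoint. Process
the families in order, and for each $\Delta$ extend the current tree, using edges of
$G_\Delta$, until it contains all vertices of $G_\Delta$. This gives a spanning tree
$T$. The path in $T$ from a vertex $x$ to $T_0$ is made of at most three pieces,
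each lying in one graph $G_\Delta$. This path is the tail, and the rest of $P_x$ is
$R_x$. The last assertion follows from the construction.
\end{proof}

The three rays leading to a triangle end near each other. The next lemma lets us
make them end at exactly the same point.

\begin{lemma}\label{lem:tips}
For every $\eta>0$ there is $\rho>0$ such that any three rays whose tips are
pairwise within $\rho$ are, respectively, $\eta$-close to three rays with a common
tip.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $\rho\to0$. Rays are
$1$-Lipschitz maps from $[0,\diam S]$ to $S$, so by the Arzel\`a--Ascoli theorem a
subsequence of the triples converges uniformly. The three limits are rays with a
common tip, and they are eventually $\eta$-close to the counterexamples. This is a
contradiction.
\end{proof}

We now fix the construction. Put $\eps=1/128$. Choose $0<\eta\le\eps/4$ so that
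every closed curve in a ball of radius $2\eta$ is contractible in the concentric
ball of radius $\eps$. This is possible by the Lebesgue number lemma, applied to a
cover of $S$ by open disks of diameter less than $\eps$. Take $\rho$ from
Lemma~\ref{lem:tips}, and apply Lemma~\ref{lem:tree} with
$\delta=\min\{\rho/19,\eta/10\}$.

For each triangle $t$, Lemma~\ref{lem:tips} gives a point $z_t$ and, for each corner
$x$ of $t$, a ray $Q_{t,x}$ with tip $z_t$ that is $\eta$-close to $R_x$. The
triangle and the tails of its corners lie within $\eta+10\delta\le2\eta$ of $z_t$.
To each side $h=xy$ of $t$ we assign the digon
\[
\Lambda(t,h)=Q_{t,x}+Q_{t,y}.
\]
The three digons of a triangle sum to zero.

Let $H$ be the graph whose \emph{nodes} are the triangles, two being adjacent when
they share a side that is not in $T$. We identify the edges of $H$ with these sides.
The graph $H$ has maximum degree at most three, and it is connected because a tree
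does not separate $S$. By Euler's formula,
\begin{equation}\label{eq:euler}
|E(H)|-|V(H)|+1=\gamma .
\end{equation}
In particular, $H$ is a tree when $S$ is a sphere.

\begin{lemma}\label{lem:slivers}
There are slivers as follows.
\begin{enumerate}
\item[(a)] For each triangle $t$ and each side $h$ of $t$ in $T$, a closed sliver
$M_{t,h}$ with boundary $\Lambda(t,h)$.
\item[(b)] For each side $h=xy$ not in $T$, shared by triangles $t$ and $t'$, a
sliver $N_{h,x}$ between $Q_{t,x}$ and $Q_{t',x}$ and a sliver $N_{h,y}$ between
$Q_{t,y}$ and $Q_{t',y}$, both with the same gap.
\end{enumerate}
The sum of all these slivers equals the sum of all triangles.
\end{lemma}

\begin{proof}
Let $c_{t,x}$ be a shortest path from the corner $x$ to $z_t$. At levels
$s\in[0,\diam S]$ spaced at most $\eta$ apart, including both ends, join $R_x(s)$ to
$Q_{t,x}(s)$ by a shortest path. These rungs divide the cycle $P_x+c_{t,x}+Q_{t,x}$
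into closed curves, the last of which contains the tail and $c_{t,x}$. Each of the
curves lies within $2\eta$ of a point of $Q_{t,x}$. Filling them in, we get a
$2$-chain $B_{t,x}$, supported within $\eps$ of $Q_{t,x}$, with
\[
\partial B_{t,x}=P_x+c_{t,x}+Q_{t,x}.
\]
Likewise, for each side $h=xy$ of $t$ there is a $2$-chain $F_{t,h}$, supported
within $\eps$ of $z_t$, with
\[
\partial F_{t,h}=h+c_{t,x}+c_{t,y}.
\]
After choosing two of these, we may take the third to be their sum plus $t$. Then
\begin{equation}\label{eq:F}
\sum_{h}F_{t,h}=t .
\end{equation}
Now define
\begin{align*}
M_{t,h}&=B_{t,x}+B_{t,y}+F_{t,h} &&\text{if }h\in T,\\
N_{h,x}&=B_{t,x}+B_{t',x},\qquad
N_{h,y}=B_{t,y}+B_{t',y}+F_{t,h}+F_{t',h} &&\text{if }h\notin T,
\end{align*}
where the ends of $h$ are named $x,y$ in either order. If $h\in T$, then
$P_x+P_y=h$, and so $\partial M_{t,h}=\Lambda(t,h)$. If $h\notin T$, then both
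chains have the required boundary, with the gap $c_{t,x}+c_{t',x}$ of length at most
$4\eta$.

The two rays of $N_{h,x}$ are both $\eta$-close to $R_x$, and similarly for
$N_{h,y}$. If $xy\in T$, then $R_x$ and $R_y$ are $19\delta$-close by
Lemma~\ref{lem:tree}. Hence the two rays of each chain are $4\eta$-close, and the
chain lies within $\eps+4\eta<1/8$ of both.

In the total sum, each $B_{t,x}$ occurs twice, once for each side of $t$ at $x$, and
each $F_{t,h}$ occurs once. The last assertion now follows from \eqref{eq:F}.
\end{proof}

\subsection{Sliding, Splitting and Capturing}

The following lemma is where the fourth pursuer is saved.

\begin{lemma}\label{lem:slide}
Let $Q_1,Q_2$ be rays with tip $z$, and let $Q_1',Q_2'$ be rays with tip $z'$. For
$i=1,2$, let $N_i$ be a sliver between $Q_i$ and $Q_i'$, both with the same gap
$\sigma$. Suppose that the evader is inside a chain $A$ with
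$\partial A=Q_1+Q_2+Z$, that $p_1$ and $p_2$ guard $Q_1$ and $Q_2$, that $p_3$ is
free, and that $Z$ is a possibly empty sum of rays guarded by other pursuers.

Then $p_1,p_2,p_3$ can reach a position in which two of them guard $Q_1'$ and
$Q_2'$, and the evader is inside $A+N_1+N_2$, whose boundary is $Q_1'+Q_2'+Z$.
\end{lemma}

\begin{proof}
First, $p_3$ becomes a guard of $Q_2'$. All three then keep guarding until a round
that is slow for the tip $z$. The evader is still inside $A$, and by
Lemma~\ref{lem:release} its new position $e'$ is not on $\sigma$. So $N_2(e')$ is
defined, and its value decides which guard leaves. Note that $\sigma$ lies within
$1/8$ of both $z$ and $z'$. By Lemma~\ref{lem:guard}, sealing either point keeps the
evader off $\sigma$.

Suppose that $N_2(e')=1$. Then $p_1$ leaves its ray and walks to $z$ as in
Lemma~\ref{lem:release}. From there it walks down $Q_2$ as in
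Lemma~\ref{lem:takeover}. It seals $z$ the whole time, while $p_2$ and $p_3$ guard
$Q_2$ and $Q_2'$. The evader therefore remains inside $N_2$, and so within $1/8$ of
$Q_2$. Lemma~\ref{lem:takeover} can only end in capture.

Suppose instead that $N_2(e')=0$. Then the evader is inside $A+N_2$, and
\[
\partial(A+N_2)=Q_1+Q_2'+\sigma+Z .
\]
This time $p_2$ leaves. It walks to $z$ and on to $z'$ as in
Lemma~\ref{lem:release}, and then walks down $Q_1'$ as in Lemma~\ref{lem:takeover}.
It seals $z$ or $z'$ until it becomes a guard of $Q_1'$, so the evader remains
inside $A+N_2$. At that moment $d(e,Q_1')>1/8$, and thus $N_1(e)=0$. Hence the
evader is inside $A+N_1+N_2$, and $p_1$ is free.
\end{proof}

We measure progress in the graph $H$. For an edge $h=xy$ of $H$ between nodes $t$
and $t'$, write $N_h=N_{h,x}+N_{h,y}$. The gaps cancel, so
$\partial N_h=\Lambda(t,h)+\Lambda(t',h)$. For a connected set $X$ of nodes, let
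$A_X$ be the sum of all the $M_{t,h}$ with $t\in X$, and all the $N_h$ for which $h$
joins two nodes of $X$. An \emph{exit} of $X$ is a pair $(t,h)$ in which $h$ is an
edge of $H$ from $t\in X$ to a node outside $X$. Since the three digons of a
triangle sum to zero, $\partial A_X$ is the sum of the digons of the exits.

We say that the evader is \emph{trapped in $X$} if it is inside $A_X$ and both rays
of every exit are guarded. By Lemma~\ref{lem:slivers}, the evader is trapped in
$V(H)$ when the game begins.

\begin{lemma}\label{lem:split}
Suppose that the evader is trapped in a set $X$ with $a$ exits. Let $t\in X$, and
suppose that every component of $X-t$ has at most $b$ exits. Then
$\max\{2a+3,2b+1\}$ pursuers can trap the evader in a component of $X-t$. If $X$ has
an exit at $t$, then $\max\{2a+1,2b+1\}$ pursuers suffice. In particular, the evader
is captured if $X=\{t\}$.
\end{lemma}

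\begin{proof}
While keeping the exits guarded, we guard all three rays of $t$. This takes at most
three more pursuers, and only one more if $X$ has an exit at $t$. For a component
$Y$ of $X-t$, let $A_Y^+$ be $A_Y$ plus the chains $N_h$ of the edges between $t$
and $Y$. Then
\[
A_X=\sum_{h}M_{t,h}+\sum_{Y}A_Y^+ ,
\]
where $h$ ranges over the sides of $t$ in $T$. The boundary of each term is guarded,
and the evader is inside at least one term. We release all guards not needed for
that term.

If the term is a closed sliver, a third pursuer applies Lemma~\ref{lem:takeover} to
one of its rays. The evader stays within $1/8$ of that ray, and so it is captured.

If the term is $A_Y^+$, its boundary is a sum of at most $b$ digons, one for each
exit of $Y$. Give each digon two guards of its own, which leaves a pursuer free. For
each edge $h$ from $t$ to a node $t'\in Y$ in turn, Lemma~\ref{lem:slide} replaces
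$\Lambda(t,h)$ by $\Lambda(t',h)$ and cancels $N_h$ from the chain. At the end, the
evader is trapped in $Y$.
\end{proof}

\begin{lemma}\label{lem:finish}
If the evader is trapped in a set $X$ that induces a tree and has at most one exit,
then three pursuers in all capture it.
\end{lemma}

\begin{proof}
Let $t$ be the node at the exit, or any node if there is no exit. Every component of
$X-t$ is a smaller tree with exactly one exit. Apply Lemma~\ref{lem:split} and
induction on $|X|$.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:sphere}
Three pursuers capture the evader on every closed geodesic surface of genus zero.
\end{theorem}

\begin{proof}
By \eqref{eq:euler}, $H$ is a tree. Apply Lemma~\ref{lem:finish} with $X=V(H)$.
\end{proof}

\section{Sufficiency on Other Surfaces}

\subsection{Surfaces with Obstacles}\label{sec:boundary}

Because our results allow arbitrary metrics, we can close holes with caps that are
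convenient for the pursuers.

\begin{lemma}\label{lem:cap}
If $k$ pursuers suffice for every geodesic metric on a closed surface, then they
suffice on every geodesic surface homeomorphic to that surface with finitely many
holes.
\end{lemma}

\begin{proof}
Let $S$ be a surface with holes. To each boundary curve $C$, of length $L$, glue the
cylinder $C\times[0,L/2]$ along its bottom, and collapse its top to a point. In the
cylinder, measure distance as arclength along $C$ \emph{plus} difference in height.
The result is a closed geodesic surface $S'$.

For $x\in S$, put $\Phi(x)=\{x\}$. For a point $(x,r)$ of a cap, let $\Phi(x,r)$ be
the set of points of $C$ within arclength $r$ of $x$. At the top this is all of $C$,
so $\Phi$ is well defined. With respect to Hausdorff distance in $S$, the map $\Phi$
is $1$-Lipschitz on $S$ and on each cap, and therefore on $S'$.

The evader's moves are legal in $S'$, so we can let $k$ imaginary pursuers play
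against it there. For each imaginary pursuer $p$, a real one is able to stay in
$\Phi(p)$. When $p$ captures the evader, $\Phi(p)=\{e\}$.
\end{proof}

\subsection{Three Pursuers on the Torus}

On the torus we play in the universal cover. A free pursuer there may switch to any
lift of its position, so it can get ahead of the evader in a bounded number of
rounds. As in~\cite{lehner}, this permits a binary search that ends before the evader
has gone far.

\begin{theorem}\label{thm:torus}
Three pursuers capture the evader on every geodesic surface of Euler genus at most
two, with or without boundary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cap}, we may assume that $S$ is closed. A capture strategy on a
covering space gives one on $S$: lift the evader's moves and project those of the
pursuers. So Theorem~\ref{thm:sphere} handles the sphere and the projective plane.

Let $S$ be a torus or a Klein bottle, and put $D=\lceil\diam S\rceil$. Its universal
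cover $\widetilde S$ is a plane with a geodesic metric. Let the root $o$ be a lift
of the evader's starting point. The deck group has quadratic growth, so there is a
set of $O(R^2)$ \emph{markers} such that every point of level at most $R$ is within
$\eps/2$ of a marker. Implied constants depend only on $S$, and $R$ will be large.

\medskip\noindent\emph{An auxiliary sphere.}
Take an open Jordan disk containing all points of level at most $R+1$, and let $U$
be its complement. Choose $R'$ so that the whole disk has level at most $R'$. Take a
second open Jordan disk containing all points of level at most $10R'$, and collapse
its complement $W$ to a point. With the metric
$\min\{d(x,y),\,d(x,W)+d(W,y)\}$, this is a geodesic sphere $\Sigma$. It agrees
isometrically with $\widetilde S$ up to level $5R'$, and all play will take place
below that level. Apply Section~\ref{sec:structure} to $\Sigma$, and move each
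marker by at most $\eps/2$ into the interior of a triangle.

Let $H_0$ be the smallest subtree of $H$ that contains all triangles meeting $U$. We
claim that $f(z_t)\ge R$ for every $t\in H_0$. This is clear for the triangles that
meet $U$. They are connected to each other through shared sides, so it is enough to
consider the path in $H$ between two of them that share a side $h\in T$. Together
with a step across $h$, this path forms a simple closed curve that separates the two
components of $T-h$. Every triangle $t$ on it therefore has a corner $x$ with
$h\subset P_x$. All points of $P_x$ have level at most $f(x)+9\delta$, and so
$f(z_t)\ge R+1-10\delta-2\eta\ge R$. This proves the claim.

\medskip\noindent\emph{A cyclic sequence of chains.}
We group the slivers into chains of three kinds:
\begin{itemize}
\item the slivers $N_{h,x}$ and $N_{h,y}$, separately, for each edge $h$ of $H_0$;
\item the closed slivers $M_{t,h}$ with $t\in H_0$;
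\item the chain $N_h+A_Y$ for each component $Y$ of $H-H_0$, where $h$ is the edge
joining $Y$ to a node $t\in H_0$. Its boundary is $\Lambda(t,h)$.
\end{itemize}
Each chain links the rays of two corners $(t,x)$ with $t\in H_0$, and each such
corner is used twice. Walking around the tree $H_0$ lists the chains in a single
cycle $C_1,\ldots,C_m$, where $C_k$ links corner $k-1$ to corner $k$, and corner $m$
is corner $0$. Write $Q_k,P_k,B_k$ for the ray $Q_{t,x}$, the tree path $P_x$ and
the chain $B_{t,x}$ of corner $k$. For $i<j$, let $C(i,j)=C_{i+1}+\cdots+C_j$. Its
boundary is $Q_i+Q_j$ plus gaps that lie above level $R-1$.

Call $k$ \emph{marked} if $C_k$ is of the third kind and a triangle of its component
$Y$ contains a marker. The \emph{breakpoints} are $0$, $m$, and the indices $k-1$ and
$k$ for every marked $k$. There are $O(R^2)$ of them.

\medskip\noindent\emph{The binary search.}
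We maintain breakpoints $i<j$ such that $Q_i$ and $Q_j$ are guarded and the evader is
inside $C(i,j)$. Guarding $Q_0$ achieves this for $(0,m)$. In each step, a free
pursuer guards $Q_k$ for the middle breakpoint $k$. The evader is then inside
$C(i,k)$ or $C(k,j)$, and we keep only the two guards needed for that chain.

Each of these rays $Q$ is taken over as follows. Suppose the evader is at level $a$.
The free pursuer walks in $S$ to the image of $Q(a+D+1)$, which takes at most $D$
rounds, and adopts that point as its lift. It then applies
Lemma~\ref{lem:takeover}(b), so the evader's level stays at most $a+D+2$. The search
uses $O(\log R)$ such takeovers. For large $R$, the evader therefore stays below
level $R-3$ during the search and during one further takeover. In particular, it
never reaches a gap.

The search ends with consecutive breakpoints $i<j$. If some index in $(i,j]$ is
marked, then $j=i+1$, and the evader is inside a chain $N_h+A_Y$ whose whole boundary
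is guarded. Lemma~\ref{lem:slide} traps it in $Y$, and Lemma~\ref{lem:finish}
captures it. The triangles of $Y$ miss $U$, so all rays used here have length at most
$R'+1$, and the play stays below level $5R'$.

\medskip\noindent\emph{An unmarked range is thin.}
Suppose that no index in $(i,j]$ is marked. The formulas in the proof of
Lemma~\ref{lem:slivers} telescope to
\[
C(i,j)=B_i+B_j+V+E .
\]
Here $V$ is the sum of the triangles of the components $Y$ that occur in this range,
and $E$ is a sum of chains $F_{t,h}$ with $t\in H_0$, which lie above level $R-1$.
Taking boundaries shows that $\partial V+P_i+P_j$ also lies above level $R-1$.

Let $x\in|V|$ have level at most $R-2$. A path of length at most $\eps$ leads from
$x$ to a marker. No marker is in $|V|$, so this path meets $|\partial V|$, and hence
$P_i\cup P_j$. Thus $x$ is within $2\eps$ of $Q_i\cup Q_j$.

We claim that $d(Q_i(s),Q_j(s))\le10\eps$ for $0\le s\le R-3$. Suppose not, so that
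the closed balls of radius $5\eps$ about these two points are disjoint. Call an edge
of the triangulation \emph{crossing} if exactly one of its ends has level at most
$s$. A triangle with a crossing side has exactly two such sides, and all its points
have level within $\eps$ of $s$. If the triangle belongs to $V$, then by
\eqref{eq:proj} it lies in the union of the two balls, and hence in one of them. It
follows that $\partial V$ has an even number of crossing edges in the ball about
$Q_i(s)$. However, $P_i$ has an odd number of crossing edges, all in that ball, while
those of $P_j$ are all in the other ball. This contradiction proves the claim.

While the evader is inside $C(i,j)$, it lies in $|B_i|\cup|B_j|\cup|V|$, and so it is
within $2\eps$ of $Q_i$ or $Q_j$. By \eqref{eq:proj} and the claim, it is within
$14\eps<1/8$ of $Q_i$. One more takeover of $Q_i$ by the free pursuer must therefore
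end in capture.
\end{proof}

\subsection{Higher Genus}

We give two bounds. The first removes one handle at a time.

\begin{theorem}\label{thm:genus}
On an orientable geodesic surface of genus $g\ge1$, with or without boundary, $2g+1$
pursuers capture the evader.
\end{theorem}

\begin{proof}
We use induction on $g$, starting from Theorem~\ref{thm:torus}. Let $g\ge2$. By
Lemma~\ref{lem:cap}, we may assume that $S$ is closed. Let $C$ be a shortest closed
curve that is nonzero in $H_1(S;\mathbb Z_2)$. It exists by the Arzel\`a--Ascoli
theorem, because sufficiently close curves are homotopic. If two points of $C$ were
joined by a path shorter than both arcs between them, then $C$ would be the sum of
two shorter closed curves, one of them nonzero. So $C$ is a simple non-separating
curve, and each half of it is a shortest path.

Two pursuers guard these halves forever, using one of their common ends as the root.
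The evader now moves in the surface obtained by cutting $S$ along $C$. With its path
metric, this is a geodesic surface of genus $g-1$ with two boundary curves, and its
natural map to $S$ is $1$-Lipschitz. The other $2g-1$ pursuers capture the evader
there.
\end{proof}

The second bound sweeps the graph $H$ directly. The \emph{cutwidth} of a graph is the
least $w$ for which its nodes can be ordered so that at most $w$ edges leave each
initial segment. We need two known facts about simple graphs of maximum degree at
most three. Such a graph with $n$ nodes, $n_3$ of which have degree three, has
pathwidth at most $n_3/6+o(n)$~\cite{fgss}. Its cutwidth is at most its pathwidth
plus two, since the cutwidth equals the edge search number~\cite{ms}, which exceeds
the pathwidth by at most two~\cite{est,kinnersley}.

\begin{theorem}\label{thm:asymptotic}
On a geodesic surface of Euler genus $\gamma$, with or without boundary,
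$(2/3+o(1))\gamma$ pursuers capture the evader. For orientable genus $g$, this is
$(4/3+o(1))g$.
\end{theorem}

\begin{proof}
We may assume that $S$ is closed and $\gamma\ge2$. Let the \emph{core} be what remains
of $H$ after repeatedly deleting leaves. By \eqref{eq:euler}, it has exactly
$2\gamma-2$ nodes of degree three, so it is a subdivision of a simple graph with
$O(\gamma)$ nodes. Subdividing edges does not increase cutwidth. Hence the core has
an order of width $w\le\gamma/3+o(\gamma)$.

Start with $X=V(H)$, and repeatedly apply Lemma~\ref{lem:split} to the first core
node of $X$ in this order. At all times, $X$ is a component of the graph obtained
from $H$ by deleting an initial segment of the order. If $X$ contains a core node,
its exits are core edges leaving that segment, so there are at most $w$ of them.
Otherwise $X$ is a tree with one exit, and Lemma~\ref{lem:finish} applies. Thus
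$2w+3$ pursuers suffice.
\end{proof}

\section{Necessity of 3 Pursuers}

Finally, we check that Theorems~\ref{thm:sphere} and~\ref{thm:torus} are tight. For
genus zero, this was shown in~\cite{ks-surface}.

\begin{theorem}
Every closed surface has a polyhedral metric in which the evader escapes two
pursuers.
\end{theorem}

\begin{proof}
Let $G$ be the graph of the dodecahedron with edges of length one. Every vertex has
three neighbors, and no cycle is shorter than five. Along each pentagonal face of
$G$, attach a flat cylinder of circumference five and height two, and close its top
with a polyhedral lid. Adding handles or crosscaps to one lid gives any desired
closed surface.

Let $u,u'$ be two neighbors of a vertex $v$, and consider a path of length at most
two between them. It cannot reach a lid. Projecting it down the cylinders to $G$ does
not lengthen it, and strictly shortens it if it leaves $G$. In $G$, the only such path
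is $uvu'$, of length exactly two. So $v$ is the only point of the surface within
distance one of both $u$ and $u'$.

The evader starts at an unoccupied vertex. Whenever it is at an unoccupied vertex,
each pursuer is within distance one of at most one of the three neighbors. The evader
moves to a neighbor that neither pursuer can reach, and repeats this forever.
\end{proof}

\section{Closing Remarks}

We have shown that the worst-case number of pursuers needed for exact capture is
three on the sphere, the projective plane, the torus and the Klein bottle. On these
surfaces, giving the pursuers a capture radius is unnecessary for a team of three,
whatever the metric.

Some questions remain. Our strategy on the sphere takes $O(\diam S+1)$ rounds per
triangle, but the size of the triangulation comes from the compactness argument of
Lemma~\ref{lem:tips}. We therefore have no explicit capture time in terms of the
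number of faces of a polyhedron. We also do not claim that the bounds for higher
genus are tight. Lastly, our slivers are thin relative to a fixed step length, so the
proof does not address exact capture in continuous time, or in Mohar's game when the
step lengths tend to zero.

\end{document}
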